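\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Lip}{C_{\mathrm{b.Lip}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tod}{\xrightarrow{d}}

\title{Stable laws and their domains of attraction\\ under sublinear expectation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all tight limits of centered and rescaled sums of i.i.d.\ random vectors under sublinear expectation, and we give necessary and sufficient conditions for convergence to each nonconstant one. The results hold for every $\alpha\in(0,2]$, in every dimension, and for arbitrary centering and scalar norming constants. No moment, symmetry, smoothness or ellipticity is assumed. For $\alpha\notin\{1,2\}$, strictly stable laws correspond to the compact convex sets of L\'evy measures that are invariant under scaling. Such a set need not contain any nonzero classical stable measure. For the laws considered by Bayraktar and Munk, we obtain a criterion in terms of distribution functions and a converse to their theorem.
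\end{abstract}

\section{Introduction}

This paper characterizes the stable laws of the sublinear expectation framework and their domains of attraction. In particular, it replaces the sufficient condition in the $\alpha$-stable limit theorem of Bayraktar and Munk \cite{BM} by one that is necessary and sufficient.

A sublinear expectation $\E$ describes a random variable by a family of distributions. In an i.i.d.\ sum, the member of the family used at each step may depend on the preceding steps. The limiting behavior of the sum therefore cannot be found by applying a classical limit theorem to each member separately. Peng's law of large numbers and central limit theorem \cite{Peng} are the basic results in this setting.

Let $S_n=Y_1+\dots+Y_n$, where the $Y_i$ are i.i.d. The classical theory of the convergence
\begin{equation}\label{attr}
B_nS_n-A_n\tod X,\qquad B_n>0,
\end{equation}
answers three questions, which are singled out in \cite{BM} (see Theorems 2.1.1, 2.6.1 and 2.6.7 of \cite{IL}):
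\begin{enumerate}[(i)]
\item Which $X$ can occur?
\item For a given $X$, which $Y_1$ satisfy \eqref{attr} with some constants?
\item Which $Y_1$ do so with $B_n=1/(bn^{1/\alpha})$?
\end{enumerate}

Bayraktar and Munk give a sufficient condition in (iii), for $\alpha\in(1,2)$ and the real-valued stable laws of Neufeld and Nutz \cite{NN}. Their condition is tested on the solutions of a nonlinear integro-differential equation. Hu, Jiang, Liang and Peng \cite{HJLP} test on smooth functions instead, work in several dimensions, and allow additional drift and diffusion components. Jiang and Liang \cite{JL} treat symmetric limits with $\alpha\in(0,1]$. Both papers assume a uniform moment bound on $n^{-1/\alpha}S_n$ and a consistency condition with a prescribed family of classical stable L\'evy measures. Rates under further hypotheses are given in \cite{HJL,JHL}. General theorems deducing the convergence of convex monotone semigroups from that of their generators are proved in \cite{BK,BKN}. All of these are sufficiency results. The closest converse known to us is that of Zhang \cite{Zhang}, who found necessary and sufficient conditions for the $G$-normal limit of $S_n/\sqrt n$ on the real line.

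We answer all three questions. Theorem~\ref{limits} identifies the possible limits, and Theorem~\ref{main} describes their domains of attraction together with all admissible $A_n$ and $B_n$. For $\alpha\notin\{1,2\}$, the essential condition is that
\[
n\,\E[f(B_nY_1)]\quad\text{converges for every } f\in C_c^\infty(\R^d\setminus\{0\}),
\]
after subtracting the mean if $\alpha>1$. For $\alpha=1$ and $\alpha=2$, one also tests on functions that are linear, respectively quadratic, near the origin. Corollaries~\ref{cdf} and~\ref{converse} specialize this to the setting of \cite{BM}.

The answers differ from what the classical ones suggest. Example~\ref{exmoment} shows that a simple moment constraint leads to stable laws outside the families in \cite{BM,HJLP,JL,NN}, including a strictly $2$-stable law that is not $G$-normal. In Example~\ref{exnone}, $Y_1$ is attracted to a law from \cite{BM} although none of its possible distributions lies in a classical domain of attraction. Example~\ref{excdf} shows that upper and lower distribution functions do not determine the limit.

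Most of the work concerns necessity. A sublinear law has no useful characteristic function, but it dominates classical laws that do. This is enough to make the discrete generators of the sums relatively compact. A convergence of types argument then shows that $X$ determines every subsequential limit of these generators, and that the limit is homogeneous under scaling. Finally, regular variation reduces convergence of the generators to the condition displayed above. The two theorems use no regularity theory for integro-differential equations. They are qualitative, and we make no claim about rates.

Section~\ref{back} contains definitions and preliminary facts. The main results are stated, compared with \cite{BM}, and proved in Section~\ref{results}. Section~\ref{examples} contains the examples. Appendices~\ref{appA} and~\ref{appB} prove the proposition on triangular arrays that underlies the argument.

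\section{Background}\label{back}

We refer to \cite{Peng} for the general theory. Write $C_b^\infty$ for the smooth functions on $\R^d$ that are bounded together with all their derivatives, and put $\|f\|_j=\max_{i\le j}\sup|D^if|$. The integral of $f$ against a measure $\nu$ is written $\nu f$. Fix a smooth radial function $\chi$, nondecreasing in $|z|$, equal to $0$ for $|z|\le1$ and to $1$ for $|z|\ge2$. Put
\[
\chi_R(z)=\chi(z/R),\qquad h(z)=z(1-\chi(z)),\qquad q(z)=|z|^2(1-\chi(z))+\chi(z).
\]
Then $|z|^2\wedge1\le q(z)\le4(|z|^2\wedge1)$. Constants $C$ may change from line to line.

\begin{defn}
A \emph{sublinear expectation} $\E$ is a monotone, constant-preserving, subadditive and positively homogeneous real functional on a linear space $\mathcal H$ of functions. A \emph{random vector} is an $\R^d$-valued map $X$ such that $\psi(X)\in\mathcal H$ for all $\psi$ in the space $\Lip$ of bounded Lipschitz functions. Its \emph{law} is the functional $\psi\mapsto\E[\psi(X)]$. We write $\sim$ for equality of laws and $\tod$ for their pointwise convergence on $\Lip$.

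We call $X$ \emph{tight} if $\E[\chi_R(X)]\to0$ as $R\to\infty$, and \emph{constant} if its law is evaluation at a point. We say that $X'$ is \emph{independent from} $X$ if $\E[\psi(X,X')]=\E[\E[\psi(x,X')]_{x=X}]$ for all bounded Lipschitz $\psi$. A sequence is \emph{i.i.d.} if its terms have the same law and each is independent from the vector of its predecessors.
\end{defn}

Only laws matter below, so we use the same symbol $\E$ on different spaces. We write $X*X'$ for the sum of $X$ and a copy of $X'$ independent from $X$, and $X^{*j}$ for a sum of $j$ i.i.d.\ copies of $X$.

Limits will be required to be tight. This holds as soon as $\E[|X|^p]<\infty$ for some $p>0$, and it plays the role of the classical requirement that the limit be a probability measure. Without it there is no stability index. For example, if $\E[\psi(Y_1)]=\max_{[-1,1]}\psi$, then $\E[\psi(B_nS_n)]\to\sup\psi$ whenever $nB_n\to\infty$.

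Let $\cP(X)$ be the convex set of Borel probability measures $P$ such that $P\psi\le\E[\psi(X)]$ for all $\psi\in\Lip$. The following facts are standard.

\begin{lem}\label{basic}
Let $X$, $X'$ and $Z_n$ be tight.
\begin{enumerate}[(i)]
\item $\E[\psi(X)]=\max_{P\in\cP(X)}P\psi$ for all $\psi\in\Lip$.
\item $X*X'$ is tight, and $P*P'\in\cP(X*X')$ for $P\in\cP(X)$, $P'\in\cP(X')$. If $X*X'$ is constant, so are $X$ and $X'$.
\item If $Z_n\tod X$, then $\sup_n\E[\chi_R(Z_n)]\to0$ as $R\to\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
By the Hahn--Banach theorem, the law of $X$ is the maximum of the linear functionals $\ell$ below it. Each is positive and satisfies $\ell(1)=1$ and $|\ell(\psi\chi_R)|\le\|\psi\|_0\E[\chi_R(X)]$. By the Riesz theorem, it is given by a probability measure. This proves (i).

In (ii), tightness follows from $\chi_{4R}(x+y)\le\chi_R(x)+\chi_R(y)$, and the inclusion from Fubini's theorem. If $P*P'$ is the same point mass for all $P$ and $P'$, then $\cP(X)$ and $\cP(X')$ each consist of one point mass.

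For (iii), choose $R$ with $\E[\chi_R(X)]<\varepsilon$. Then $\E[\chi_R(Z_n)]<\varepsilon$ for all but finitely many $n$, and increasing $R$ handles the rest.
\end{proof}

Khinchin's convergence of types theorem carries over with its usual proof.

\begin{lem}\label{types}
Let $Z_n\tod X$, with $Z_n$ and $X$ tight, and let $c_n>0$, $e_n\in\R^d$.
\begin{enumerate}[(i)]
\item If $(c_n,e_n)\to(c,e)\in[0,\infty)\times\R^d$, then $c_nZ_n+e_n\tod cX+e$.
\item If $X$ is nonconstant, the law of $cX+e$ determines $(c,e)\in(0,\infty)\times\R^d$.
\item If $c_nZ_n+e_n\tod X'$, where $X'$ is tight and $X$, $X'$ are nonconstant, then $(c_n,e_n)$ converges to a pair $(c,e)$ with $c>0$ and $X'\sim cX+e$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) follows from Lemma~\ref{basic}(iii). For (ii), it suffices to consider $X\sim cX+e$ with $c\le1$. If $c<1$, iteration and (i) show that $X$ is constant. If $c=1$, then $X\sim X+je$ for all $j$, and tightness forces $e=0$.

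In (iii), Lemma~\ref{basic}(iii) shows that $e_n$ is bounded along any subsequence on which $c_n$ is bounded. A subsequence with $c_n\to0$ would thus make $X'$ constant. Exchanging the roles of the two sequences excludes $c_n\to\infty$. Hence $(c_n,e_n)$ is relatively compact in $(0,\infty)\times\R^d$, and it has only one limit point by (i) and (ii).
\end{proof}

\begin{defn}
$X$ is \emph{$\alpha$-stable} if for all $r,s>0$ there is $e\in\R^d$ with $(rX)*(sX)\sim(r^\alpha+s^\alpha)^{1/\alpha}X+e$. It is \emph{strictly} $\alpha$-stable if one can always take $e=0$.
\end{defn}

\begin{defn}
A \emph{convolution semigroup} is a family $(X_t)_{t\ge0}$ of tight random vectors, continuous in distribution, with $X_0=0$ and $X_s*X_t\sim X_{s+t}$. Its \emph{generator} is the functional $f\mapsto\lim_{t\downarrow0}(\E[f(X_t)]-f(0))/t$ on $C_b^\infty$, when this limit exists.

A \emph{L\'evy functional} is a subadditive, positively homogeneous map $G:C_b^\infty\to\R$ such that $G(f)\le0$ whenever $f$ attains its global maximum at $0$, and $G(\chi_R)\to0$ as $R\to\infty$.
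\end{defn}

L\'evy functionals are the upper envelopes of compact convex sets of classical L\'evy triplets (see Lemma~\ref{LK}). They are continuous for $\|\cdot\|_2$ (see Lemma~\ref{control}). The next result connects them with sums.

\begin{prop}\label{array}
\begin{enumerate}[(i)]
\item Every L\'evy functional $G$ generates a convolution semigroup $(X^G_t)$, unique in law. For $t\le1$ and $f\in C_b^\infty$,
\begin{equation}\label{short}
\bigl|\E[f(X_t^G)]-f(0)-tG(f)\bigr|\le C_G\,t^{3/2}\|f\|_3 .
\end{equation}
\end{enumerate}
Now let $Z_n$ be tight, let $j_n\to\infty$ be positive integers, and put $G_n(f)=j_n(\E[f(Z_n)]-f(0))$.
\begin{enumerate}[(i)]
\setcounter{enumi}{1}
\item If $G_n$ converges pointwise on $C_b^\infty$ to a L\'evy functional $G$, then $Z_n^{*m_n}\tod X_t^G$ whenever $m_n/j_n\to t$.
\item If $Z_n^{*j_n}$ has a tight limit in distribution, then every subsequence of $(G_n)$ has a further subsequence converging pointwise to a L\'evy functional.
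\item If $Z_n^{*\lfloor j_nt\rfloor}$ has a tight limit for every $t\in(0,1]$, then $G_n$ converges pointwise to a L\'evy functional.
\end{enumerate}
\end{prop}

The proof is in Appendix~\ref{appB}. Parts (i) and (ii) are of a known kind \cite{BK,BKN,DKN}, and we prove them for completeness. Note one consequence of \eqref{short}, applied to $f(c\,\cdot+se)$:
\begin{equation}\label{affine}
s\mapsto cX_s^G+se\quad\text{has generator}\quad f\mapsto G(f(c\,\cdot))+e\cdot Df(0).
\end{equation}

We close this section by identifying the laws of \cite{BM}. For a given $\alpha$, write
\[
\delta_zf=f(z)-f(0)-\one_{\{\alpha>1\}}Df(0)\cdot z .
\]
Let $d=1$ and $\alpha\in(0,2)\setminus\{1\}$. For a nonempty compact convex set $K\subset[0,\infty)^2$, put
\begin{equation}\label{GK}
G_K(f)=\max_{k\in K}\int\delta_zf\,F_k(dz),\qquad
F_k(dz)=\bigl(k_-\one_{\{z<0\}}+k_+\one_{\{z>0\}}\bigr)\frac{dz}{|z|^{1+\alpha}} .
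\end{equation}
The setting of \cite{BM} is $\alpha>1$ and $K\subset(0,\infty)^2$, where $K$ is the closed convex hull of their parameter set. Their limit has law $\psi\mapsto u(1,0)$, where $u$ is the bounded viscosity solution of
\begin{equation}\label{pide}
\partial_tu(t,x)=G_K(u(t,x+\cdot)),\qquad u(0,\cdot)=\psi .
\end{equation}
This solution is unique by \cite[Theorem 2.5]{NN}, with test functions in $C_b^{2,3}$. It equals $\tilde u(t,x)=\E[\psi(x+X^{G_K}_t)]$. Indeed, \eqref{short} extends to $C_b^3$ by mollification. If a test function $\varphi$ touches $\tilde u$ from above at $(t,x)$, then
\[
\varphi(t,x)\le\E[\varphi(t-s,x+X_s^{G_K})]=\varphi(t-s,x)+sG_K(\varphi(t-s,x+\cdot))+O(s^{3/2}).
\]
Letting $s\downarrow0$ gives the subsolution inequality, and the supersolution inequality is obtained in the same way. The limit in \cite{BM} is therefore $X_1^{G_K}$.

\section{Main results}\label{results}

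Throughout, $(Y_i)$ is an i.i.d.\ sequence in $\R^d$, $Y=Y_1$, $S_n=Y_1+\dots+Y_n$, $B_n>0$ and $A_n\in\R^d$. We need three more notions.

A L\'evy functional $G$ is \emph{$\alpha$-homogeneous} if, for all $r>0$ and $f\in C_b^\infty$,
\begin{equation}\label{homog}
G(f(r\,\cdot))=r^\alpha G(f)-(r\log r)\,\gamma\cdot Df(0).
\end{equation}
Here $\gamma\in\R^d$ is a fixed vector, required to be $0$ unless $\alpha=1$.

Let $\cT_\alpha$ be the space of $f\in C_c^\infty(\R^d)$ that agree near the origin with a homogeneous polynomial of degree $\alpha$, the zero polynomial being allowed. Thus $\cT_\alpha=C_c^\infty(\R^d\setminus\{0\})$ for $\alpha\in(0,2)\setminus\{1\}$.

Finally, $Y$ has \emph{certain mean} $\mu$ if $\E[(\xi\cdot Y)(1-\chi_R(Y))]\to\xi\cdot\mu$ as $R\to\infty$ for all $\xi\in\R^d$. If the law of $Y$ is the supremum of a uniformly integrable family of distributions, this says that every member has mean $\mu$.

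\begin{thm}\label{limits}
For a tight nonconstant $X$, the following are equivalent.
\begin{enumerate}[(i)]
\item $B_nS_n-A_n\tod X$ for some i.i.d.\ sequence and some $A_n$, $B_n$.
\item $X$ is $\alpha$-stable for some $\alpha\in(0,2]$.
\item $X\sim X_1^G+x_0$, where $G$ is an $\alpha$-homogeneous L\'evy functional, $\alpha\in(0,2]$, $x_0\in\R^d$, and $x_0=0$ if $\alpha=1$.
\end{enumerate}
The triple $(\alpha,G,x_0)$ is unique, and $X$ is strictly stable if and only if $x_0=\gamma=0$.

Moreover, for $\alpha\in(0,2)\setminus\{1\}$, the formula
\begin{equation}\label{Krep}
G(f)=\sup_{\nu\in\cK}\int\delta_zf\,\nu(dz)
\end{equation}
defines a bijection between $\alpha$-homogeneous L\'evy functionals and the nonempty, convex, vaguely compact sets $\cK$ of Radon measures on $\R^d\setminus\{0\}$ that are invariant under all the maps $\nu\mapsto r^\alpha\nu(r\,\cdot)$, $r>0$. Its inverse is $\cK=\{\nu:\nu f\le G(f)\text{ for all }f\in\cT_\alpha\}$.
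\end{thm}

The shift $x_0$ can be absorbed into $A_n$. The next theorem therefore covers every tight nonconstant limit.

\begin{thm}\label{main}
Let $\alpha\in(0,2]$, and consider the following conditions.
\begin{enumerate}[(i)]
\item $Y$ is tight, and $B_{\lfloor nt\rfloor}/B_n\to t^{-1/\alpha}$ for all $t>0$.
\item If $\alpha<1$, then $A_n\to0$. If $\alpha>1$, then $Y$ has a certain mean $\mu$ and $A_n-nB_n\mu\to0$. (For $\alpha\le1$, put $\mu=0$.)
\item For every $f\in\cT_\alpha$, there is a finite limit
\[
\Lambda(f)=\lim_{n\to\infty}\bigl\{n\,\E[f(B_n(Y-\mu))]-A_n\cdot Df(0)\bigr\}.
\]
\end{enumerate}
If they hold, then exactly one $\alpha$-homogeneous L\'evy functional $G$ agrees with $\Lambda$ on $\cT_\alpha$, and
\begin{equation}\label{conv}
B_nS_n-A_n\tod X_1^G .
\end{equation}
Conversely, if \eqref{conv} holds with $G$ $\alpha$-homogeneous and $X_1^G$ nonconstant, then (i)--(iii) hold with $\Lambda=G$ on $\cT_\alpha$.
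\end{thm}

The term $A_n\cdot Df(0)$ vanishes unless $\alpha=1$. When $\E$ is linear and $\alpha\notin\{1,2\}$, condition (iii) is the classical requirement that $nP(B_n(Y-\mu)\in\cdot)$ converge vaguely on $\R^d\setminus\{0\}$. Before giving the proofs, we work out what Theorem~\ref{main} says about the laws \eqref{GK}. This uses the tail estimate in Lemma~\ref{tails} below.

\begin{cor}\label{cdf}
Let $d=1$, $\alpha\in(0,2)\setminus\{1\}$, and let $K\ne\{0\}$ be as in \eqref{GK}. Let $B_n$ satisfy the condition in Theorem~\ref{main}(i). Suppose that $\E[\psi(Y)]=\sup_{P\in\cP}P\psi$ for a family $\cP$ of probability measures, and put
\[
k_{n,P}(s)=\alpha s^\alpha n\,\Bigl(P\bigl((-\infty,-s/B_n)\bigr),\;P\bigl((s/B_n,\infty)\bigr)\Bigr).
\]
Then $B_nS_n\tod X_1^{G_K}$ if and only if
\begin{enumerate}[(a)]
\item $\sup_{P\in\cP}|k_{n,P}(s)-k_{n,P}(1)|\to0$ for every $s>0$;
\item the closed convex hull of $\{k_{n,P}(1):P\in\cP\}$ tends to $K$ in the Hausdorff metric; and
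\item if $\alpha>1$, every $P\in\cP$ has mean zero.
\end{enumerate}
\end{cor}

\begin{proof}
Either side implies that $Y$ is tight. When $\alpha>1$ we have $nB_n\to\infty$, so condition (ii) with $A_n=0$ says that $Y$ has certain mean $0$. By Theorem~\ref{main} and the uniform integrability in Lemma~\ref{tails}, it is enough to show that (a) and (b) together are equivalent to
\begin{equation}\label{vague}
\sup_{P\in\cP}\nu_{n,P}f\to\max_{k\in K}F_kf\qquad(f\in\cT_\alpha),
\end{equation}
where $\nu_{n,P}f=nP[f(B_n\,\cdot)]$. Consider the following property:
\begin{quote}
$(*)$ For any choice of $P_n\in\cP$, every subsequence has a further subsequence along which $k_{n,P_n}(s)\to k$ for all $s>0$, with $k\in K$ independent of $s$.
\end{quote}
Clearly (a) and (b) imply $(*)$. So does \eqref{vague}. Indeed, it makes $(\nu_{n,P_n})$ vaguely relatively compact, and each limit point is dominated by $G_K$ on $\cT_\alpha$. By Theorem~\ref{limits}, such a point is $F_k$ for some $k\in K$. The tails then converge, because $F_k$ has no atoms and \eqref{potter} prevents mass from escaping to infinity.

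Now $(*)$ implies (a). It also implies $\sup_P|\nu_{n,P}f-F_{k_{n,P}(1)}f|\to0$ for each $f\in\cT_\alpha$. Every linear form on $\R^2$ can be written as $k\mapsto F_kf$ with $f\in\cT_\alpha$. Under $(*)$, therefore, \eqref{vague} is equivalent to pointwise convergence of the support functions of the sets in (b), and hence to (b).
\end{proof}

For a single $P$ and $B_n=1/(bn^{1/\alpha})$, this is the classical tail condition, without the differentiability assumed in \cite{BM}. In \cite[Example 4.2]{BM}, monotonicity of the tails shows that the zero means and the uniform decay of the remainders $\beta_i(\pm B_n^{-1})$ already give (a)--(c). The differentiability and all the integral conditions imposed there can be dropped.

The hypotheses of \cite[Theorem 3.1]{BM} involve unbounded functions of $Y$, whose expectations are not determined by the law of $Y$. In the next statement, such expectations are understood as suprema over $\cP(Y)$.

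\begin{cor}\label{converse}
Let $\alpha\in(1,2)$, $K\subset(0,\infty)^2$ and $B_n=1/(bn^{1/\alpha})$. If $B_nS_n\tod X_1^{G_K}$, then the hypotheses of \cite[Theorem 3.1]{BM} hold. That is, $\E[|Y|]<\infty$, $\E[\pm Y]=0$, and for every $\psi\in\Lip$ and $t_0\in(0,1)$,
\[
n\,\E[\delta_{B_nY}f]-G_K(f)\to0
\]
uniformly over $f=u(t,x+\cdot)$ with $(t,x)\in[t_0,t_0+1]\times\R$, where $u$ solves \eqref{pide}.
\end{cor}

\begin{proof}
The first two assertions follow from Theorem~\ref{main} and Lemma~\ref{tails}. By the interior estimate in \cite[Appendix B]{BM}, the functions $f$ form a bounded set in $C^{1,\kappa-1}(\R)$ for some $\kappa\in(\alpha,2)$. The maps $z\mapsto\delta_zf$ are thus uniformly Lipschitz and bounded by $C(|z|^\kappa\wedge|z|)$. By \eqref{ui} and its analogue for $F_k$, multiplying them by $\chi_\varepsilon(1-\chi_{1/\varepsilon})$ causes an error that tends to $0$ with $\varepsilon$, uniformly in $n$ and $f$. The resulting family can be approximated uniformly, to any accuracy, by finitely many elements of $\cT_\alpha$ supported in a fixed compact subset of $\R\setminus\{0\}$. The measures $\nu_{n,P}$ and $F_k$ have uniformly bounded mass on that set. Now apply \eqref{vague}.
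\end{proof}

We turn to the proofs of the theorems. Let $G$ be $\alpha$-homogeneous and $X_t=X_t^G+tx_0$, with $x_0=0$ if $\alpha=1$. By \eqref{affine} and \eqref{homog}, the semigroups $s\mapsto X^G_{st}$ and $s\mapsto t^{1/\alpha}X_s^G+s\gamma t\log t$ both have generator $tG$. They therefore coincide, and
\begin{equation}\label{scaling}
X_t\sim t^{1/\alpha}X_1+e(t),\qquad e(t)=(t-t^{1/\alpha})x_0+\gamma\,t\log t .
\end{equation}
Say that a convolution semigroup $(X_t)$ is \emph{of type $X$} if $X_1\sim X$ and each $X_t$, $t>0$, has the law of $cX+e$ for some $c>0$ and $e\in\R^d$.

\begin{lem}\label{rigid}
If $X$ is tight and nonconstant, there is at most one convolution semigroup of type $X$, up to equality of laws.
\end{lem}

\begin{proof}
If $X_{1/j}\sim cX+e$, then $X\sim cX^{*j}+je$. Since $X^{*j}$ is tight and nonconstant, this relation determines $(c,e)$ by Lemma~\ref{types}(ii). So $X$ determines the law of $X_t$ for rational $t$, and then for all $t$ by continuity.
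\end{proof}

The following lemma is the main step toward necessity.

\begin{lem}\label{key}
Suppose that $B_nS_n-A_n\tod X$, with $X$ tight and nonconstant. Then $Y$ is tight, $X$ has a representation as in Theorem~\ref{limits}(iii), and
\begin{equation}\label{Gn}
G_n(f):=n\bigl(\E[f(B_nY-A_n/n)]-f(0)\bigr)\to G(f)+x_0\cdot Df(0)\qquad(f\in C_b^\infty).
\end{equation}
Moreover, if $m=m_n$ and $m/n\to t>0$, then, with $e(t)$ as in \eqref{scaling},
\begin{equation}\label{constants}
\frac{B_n}{B_m}\to t^{1/\alpha},\qquad \frac{B_n}{B_m}A_m-\frac mnA_n\to e(t).
\end{equation}
\end{lem}

\begin{proof}
Write $W_n=B_nS_n-A_n$ and $\eta=\inf_R\E[\chi_R(Y)]$. For fixed $x$, $n$ and $R$, the function $\chi_R(B_n(x+\cdot)-A_n)$ dominates $\chi_{R'}$ when $R'$ is large. Independence gives $\E[\chi_R(W_n)]\ge\eta$. Letting $n\to\infty$ and then $R\to\infty$ shows that $\eta=0$. Thus $Y$ is tight, and so is each $W_n$.

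Apply Proposition~\ref{array}(iii) with $Z_n=B_nY-A_n/n$ and $j_n=n$. Let $\hat G$ be a subsequential limit of $G_n$, and put $X_t=X_t^{\hat G}$. Along that subsequence, Proposition~\ref{array}(ii) gives
\begin{equation}\label{partial}
\frac{B_n}{B_m}W_m+\frac{B_n}{B_m}A_m-\frac mnA_n=B_nS_m-\frac mnA_n\tod X_t\qquad\text{if }m/n\to t>0 .
\end{equation}
In particular, $X_1\sim X$. No $X_t$ with $t>0$ is constant, since $X_t^{*j}\sim X*X_{jt-1}$ for $jt>1$. As $W_m\tod X$, Lemma~\ref{types} shows that $X_t\sim c(t)X+e(t)$ for unique $c(t)>0$ and $e(t)\in\R^d$, and that these functions are continuous. Thus $(X_t)$ is of type $X$. By Lemma~\ref{rigid}, $\hat G$ does not depend on the subsequence. Hence $G_n\to\hat G$, \eqref{partial} holds along the full sequence, and the two expressions in \eqref{constants} tend to $c(t)$ and $e(t)$.

It remains to identify $c$, $e$ and $\hat G$. For fixed $t>0$, the semigroups $s\mapsto X_{st}$ and $s\mapsto c(t)X_s+se(t)$ are both of type $X_t$. By Lemma~\ref{rigid},
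\begin{equation}\label{selfsim}
X_{st}\sim c(t)X_s+se(t).
\end{equation}
It follows that $c(st)=c(s)c(t)$ and $e(st)=c(t)e(s)+se(t)$. In particular, $c(t)=t^H$ for some real $H$.

We claim that $H\ge1/2$. The set $\cP(X)$ is convex and does not consist of a single point mass, so it contains a measure $P$ that is not a point mass. For all $y,y',e\in\R^d$ we have $|y-y'|^2\wedge1\le2q(y+e)+2q(y'+e)$. Take $y=t^Hz$, $y'=t^Hz'$ and $e=e(t)$, and integrate. By \eqref{short}, for $t\le1$,
\[
(t^{2H}\wedge1)\iint(|z-z'|^2\wedge1)\,P(dz)P(dz')\le4\,\E[q(X_t)]\le Ct .
\]
The double integral is positive, so $H\ge1/2$. Put $\alpha=1/H\in(0,2]$.

If $\alpha\ne1$, comparing the two expressions for $e(2t)=e(t\cdot2)$ gives $(2-2^H)e(t)=(t-t^H)e(2)$. So $e(t)=(t-t^H)x_0$ for some $x_0$. If $\alpha=1$, then $e(t)/t$ is a continuous additive function of $\log t$. So $e(t)=\gamma t\log t$ for some $\gamma$, and we put $x_0=0$. Taking generators in \eqref{selfsim} gives
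\[
t\hat G(f)=\hat G(f(t^H\cdot))+e(t)\cdot Df(0).
\]
This is \eqref{homog} for $G(f)=\hat G(f)-x_0\cdot Df(0)$. Finally, $X\sim X_1^G+x_0$ by \eqref{affine}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{limits}, first part]
Lemma~\ref{key} shows that (i) implies (iii). If (iii) holds, then \eqref{scaling} and the semigroup property give (ii) with the same $\alpha$. If (ii) holds, then by induction $X^{*n}$ is a translate of $n^{1/\alpha}X$, which gives (i).

In (iii), the semigroup $X_t^G+tx_0$ is of type $X$, so it is determined by $X$. By \eqref{scaling} and Lemma~\ref{types}(ii), it determines $\alpha$, $x_0$ and $\gamma$, and its generator then determines $G$. If $x_0=\gamma=0$, then $X$ is strictly stable by \eqref{scaling}. Conversely, strict stability forces $e(2)=0$, and hence $x_0=\gamma=0$.
\end{proof}

The representation \eqref{Krep} will be proved after Theorem~\ref{main}. For that theorem we need a version of the classical truncated moment estimates (compare \cite[Section VIII.9]{Feller}) that is uniform over $\cP(Y)$.

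\begin{lem}\label{tails}
Suppose that condition (i) of Theorem~\ref{main} holds, and that $\sup_nn\,\E[g(B_nY)]<\infty$ for all $g\in C_c^\infty(\R^d\setminus\{0\})$. For each $\delta\in(0,\alpha)$ there is $C$ such that
\begin{equation}\label{potter}
nP(|B_nz|>s)\le C\max(s^{-\alpha-\delta},s^{-\alpha+\delta})\qquad(n\ge1,\ s>0,\ P\in\cP(Y)).
\end{equation}
Consequently, for $0\le\lambda<\alpha<\kappa$,
\begin{equation}\label{ui}
\lim_{\varepsilon\downarrow0}\ \sup_{n,\;P\in\cP(Y)}nP\Bigl[|B_nz|^\kappa\one_{\{|B_nz|\le2\varepsilon\}}+|B_nz|^\lambda\one_{\{|B_nz|\ge1/\varepsilon\}}\Bigr]=0 .
\end{equation}
In particular, $\cP(Y)$ is uniformly integrable if $\alpha>1$.
\end{lem}

\begin{proof}
Put $r_j=1/B_{2^j}$. Then $r_{j+1}/r_j\to2^{1/\alpha}$, so $r_j\to\infty$ and $L=\sup_jr_{j+1}/r_j$ is finite. Choose $g\ge0$ equal to $1$ on $\{1\le|z|\le L\}$. The hypothesis gives $P(r_j<|z|\le r_{j+1})\le C2^{-j}$, and summation gives $P(|z|>r_j)\le C2^{-j}$, uniformly in $P$.

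Given $n$ and $s$, let $j\ge0$ be the least index with $r_{j+1}>s/B_n$, and put $m=2^{j+1}$. Either $j=0$ or $r_j\le s/B_n$. In both cases $P(|B_nz|>s)\le C/m$. Potter's bound for regularly varying sequences \cite[Theorems 1.5.6 and 1.9.5]{BGT} gives, with $C$ independent of $m$ and $n$,
\[
s<B_n/B_m\le C\max\bigl\{(m/n)^{1/(\alpha+\delta)},(m/n)^{1/(\alpha-\delta)}\bigr\}.
\]
Hence $n/m\le C\max(s^{-\alpha-\delta},s^{-\alpha+\delta})$, which proves \eqref{potter}. Integrating this bound with $\delta<\min(\kappa-\alpha,\alpha-\lambda)$ proves \eqref{ui}. The last assertion is the case $n=\lambda=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Along with the functionals $G_n$ of \eqref{Gn}, we use
\[
\Lambda_n(f)=n\bigl(\E[f(B_nY)]-f(0)\bigr)-A_n\cdot Df(0),\qquad f\in C_b^\infty .
\]
They agree when $A_n=0$. In general, the mean value theorem gives
\[
|f(z-a)-f(z)+a\cdot Df(0)|\le C\|f\|_2\,|a|\bigl(|a|+\min(|z|,|z-a|,1)\bigr).
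\]
Therefore $G_n(f)-\Lambda_n(f)\to0$ for all $f$, provided that
\begin{equation}\label{center}
A_n=O(n^{1/4})\qquad\text{and}\qquad\E\bigl[\min(|B_nY|,|B_nY-A_n/n|,1)\bigr]=O(n^{-1/2}).
\end{equation}

\emph{Step 1: necessity.} Assume \eqref{conv}, with $G$ $\alpha$-homogeneous and $X_1^G$ nonconstant. By the uniqueness in Theorem~\ref{limits}, Lemma~\ref{key} holds with this $\alpha$ and $G$, and with $x_0=0$. This gives (i). Taking $m=\lfloor n/2\rfloor$ in \eqref{constants} gives
\begin{equation}\label{rec}
A_n=\bigl(2^{1-1/\alpha}+o(1)\bigr)A_{\lfloor n/2\rfloor}-2e(1/2)+o(1),
\end{equation}
where $e\equiv0$ unless $\alpha=1$.

Let $\alpha<1$. The factor $2^{1-1/\alpha}$ is less than $1$, so \eqref{rec} shows first that $A_n$ is bounded and then that $A_n\to0$. Thus $B_nS_n\tod X_1^G$, and Lemma~\ref{key} with zero centering gives (iii).

Let $\alpha=1$. By \eqref{rec}, $|A_n|\le2^{1/4}|A_{\lfloor n/2\rfloor}|+C$ for large $n$, so $A_n=O(n^{1/4})$. By the Cauchy--Schwarz inequality, $\E[|B_nY-A_n/n|\wedge1]\le(G_n(q)/n)^{1/2}=O(n^{-1/2})$. Thus \eqref{center} holds, and (iii) follows from \eqref{Gn}.

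Let $\alpha>1$, and put $\mu_n=A_n/(nB_n)$. The second expression in \eqref{constants} equals $mB_n(\mu_m-\mu_n)$. Arguing along subsequences on which $m/n$ converges, we get
\[
\varepsilon_n:=\max_{n\le m\le2n}nB_n|\mu_m-\mu_n|\to0 .
\]
By (i), $nB_n\to\infty$, and there is $\theta>1$ with $2nB_{2n}\ge\theta nB_n$ for large $n$. Summing over dyadic blocks gives, for large $n$,
\[
\sup_{m\ge n}nB_n|\mu_m-\mu_n|\le\sum_{j\ge0}\theta^{-j}\varepsilon_{2^jn},
\]
and the right side tends to $0$. So $\mu_n$ has a limit $\mu$, and $A_n-nB_n\mu\to0$. Hence $B_n(S_n-n\mu)\tod X_1^G$. Lemma~\ref{key}, applied to $Y-\mu$ with zero centering, gives (iii). It also shows that $n\,\E[\pm h_i(B_n(Y-\mu))]$ is bounded for each component $h_i$ of $h$. For $P\in\cP(Y-\mu)$, it follows that
\[
\bigl|P[z(1-\chi(B_nz))]\bigr|\le C/(nB_n)\to0 .
\]
By Lemma~\ref{tails}, $\cP(Y-\mu)$ is uniformly integrable. Since $B_n\to0$, all its members have mean zero. This proves (ii).

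\emph{Step 2: convergence under (i)--(iii).} If $\alpha\ne1$, we replace $Y$ by $Y-\mu$ and use (ii) to assume that $\mu=0$ and $A_n=0$. In all cases Lemma~\ref{tails} now applies. If $\alpha>1$, it shows that every $P\in\cP(Y)$ has mean zero. If $\alpha=1$, then \eqref{potter} with $\delta=1/3$ gives
\[
n\,\E[|B_nY|\wedge1]\le\int_0^1\min(n,Cs^{-4/3})\,ds=O(n^{1/4}).
\]
Since $h_i\in\cT_1$, condition (iii) then gives $A_n=O(n^{1/4})$, and \eqref{center} holds. Thus $G_n-\Lambda_n\to0$ pointwise for every $\alpha$.

Fix $f\in C_b^\infty$ with $f(0)=0$. Let $p(z)=\one_{\{\alpha>1\}}Df(0)\cdot z$. Let $\pi$ be the term of degree $\alpha$ in the Taylor expansion of $f$ at $0$, with $\pi=0$ if $\alpha\notin\{1,2\}$. For $\varepsilon<1/2$, define
\[
f^\varepsilon=(1-\chi_\varepsilon)\pi+\chi_\varepsilon(1-\chi_{1/\varepsilon})(f-p)\in\cT_\alpha .
\]
Put $\kappa=\lfloor\alpha\rfloor+1>\alpha$ and $\lambda=\lceil\alpha\rceil-1<\alpha$. By Taylor's formula,
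\begin{align*}
|f-p-f^\varepsilon|&=\bigl|(1-\chi_\varepsilon)(f-p-\pi)+\chi_{1/\varepsilon}(f-p)\bigr|\\
&\le C_f\bigl(|z|^\kappa\one_{\{|z|\le2\varepsilon\}}+|z|^\lambda\one_{\{|z|\ge1/\varepsilon\}}\bigr).
\end{align*}
The function $p$ integrates to zero under every $P\in\cP(Y)$, and $A_n\cdot Df(0)=A_n\cdot Df^\varepsilon(0)$. So \eqref{ui} gives $\sup_n|\Lambda_n(f)-\Lambda_n(f^\varepsilon)|\to0$ as $\varepsilon\downarrow0$. By (iii), the following limits exist and are equal:
\begin{equation}\label{extend}
G(f):=\lim_{n\to\infty}G_n(f)=\lim_{n\to\infty}\Lambda_n(f)=\lim_{\varepsilon\downarrow0}\Lambda(f^\varepsilon).
\end{equation}
Adding a constant to $f$ does not change $G_n(f)$, so $G_n$ converges on all of $C_b^\infty$. The limit $G$ inherits sublinearity and the maximum principle from $G_n$, and $G(\chi_R)\to0$ by \eqref{potter}. It is therefore a L\'evy functional extending $\Lambda$. Proposition~\ref{array}(ii) gives \eqref{conv}.

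\emph{Step 3: homogeneity.} First note that if $X_1^G$ is constant, then so is every $X_t^G$, by Lemma~\ref{basic}(ii). In that case $X_t^G=tx$ and $G(f)=x\cdot Df(0)$ for some $x\in\R^d$. This functional is $1$-homogeneous. For $\alpha\neq1$ it is $\alpha$-homogeneous only when $x=0$.

If $\alpha\ne1$, then $B_nS_{\lfloor nt\rfloor}$ converges to $X_t^G$ by Proposition~\ref{array}(ii), and to $t^{1/\alpha}X_1^G$ by (i). So $X^G_{st}\sim t^{1/\alpha}X_s^G$, and taking generators gives \eqref{homog}. If $\alpha=1$, we may assume that $X_1^G$ is nonconstant. Lemma~\ref{key} then applies, and its index equals $1$ by (i) and \eqref{constants}. So $G$ is $1$-homogeneous by \eqref{Gn}.

\emph{Step 4: uniqueness.} We show that every $\alpha$-homogeneous L\'evy functional $G$ satisfies
\begin{equation}\label{determined}
G(f)=\lim_{\varepsilon\downarrow0}G(f^\varepsilon)\qquad(f\in C_b^\infty,\ f(0)=0),
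\end{equation}
so that it is determined by its restriction to $\cT_\alpha$. If $X_1^G$ is constant, this is clear from the start of Step 3. Otherwise, take $Y\sim X_1^G$, $B_n=n^{-1/\alpha}$ and $A_n=\gamma\log n$. Then $B_nS_n-A_n\sim X_1^G$ by \eqref{scaling}. By Step 1, (i)--(iii) hold with $\Lambda=G$ and $\mu=0$. Comparing \eqref{extend} with \eqref{Gn} gives \eqref{determined}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{limits}, second part]
Let $\cK$ be as in the statement. Compactness bounds $\nu(1\le|z|\le2)$ over $\cK$, and invariance then gives $\nu(|z|>s)\le Cs^{-\alpha}$ for all $s>0$ and $\nu\in\cK$. So \eqref{Krep} is finite and defines an $\alpha$-homogeneous L\'evy functional. Its restriction to $\cT_\alpha$ is the support function of $\cK$. By the separation theorem, $\cK$ is recovered by the stated formula.

Conversely, let $G$ be $\alpha$-homogeneous and define $\cK$ by that formula. This set is convex, invariant, vaguely closed and vaguely bounded, hence vaguely compact. A linear functional on $\cT_\alpha$ dominated by $G$ is positive by the maximum principle, so it is a Radon measure. By the Hahn--Banach theorem, $\cK$ is nonempty and \eqref{Krep} holds on $\cT_\alpha$. Both sides of \eqref{Krep} are $\alpha$-homogeneous L\'evy functionals, so they agree everywhere by \eqref{determined}.
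\end{proof}

\section{Examples}\label{examples}

In the first three examples, $d=1$, $A_n=0$, $B_n=n^{-1/\alpha}$, and the law of $Y$ is $\psi\mapsto\sup_{P\in\cP}P\psi$.

\begin{example}\label{exmoment}
Let $\alpha\in(0,2]$. Let $\cP$ consist of all $P$ with $P[|z|^\alpha]\le1$, and with mean zero if $\alpha>1$. We claim that
\[
n^{-1/\alpha}S_n\tod X_1^G,\qquad\text{where}\quad G(f)=\sup_{z\ne0}\frac{\delta_zf}{|z|^\alpha}.
\]
This $G$ is an $\alpha$-homogeneous L\'evy functional with $\gamma=0$, and conditions (i) and (ii) of Theorem~\ref{main} are clear. For $f\in\cT_\alpha$ we have $\delta_zf=f(z)$ and $G(f)\ge0$, so $n\,\E[f(B_nY)]\le G(f)$.

For the lower bound, fix $z\ne0$ and $\theta\in(0,1)$. Put mass $\theta/(n|z|^\alpha)$ at $n^{1/\alpha}z$ and the remaining mass at a point $y_n$. Take $y_n=0$ if $\alpha\le1$, and otherwise choose $y_n$ to make the mean zero. Then $y_n\to0$, so this distribution lies in $\cP$ for large $n$. Since $|f(y)|\le C|y|^\alpha$,
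\[
n\,\E[f(B_nY)]\ge\theta f(z)/|z|^\alpha-C|y_n|^\alpha .
\]
This proves (iii) with $\Lambda=G$, and hence the claim.

The limit is strictly $\alpha$-stable, and it is nonconstant because $G(\chi)>0$. For $\alpha\notin\{1,2\}$, it corresponds to $\cK=\{\nu:\int|z|^\alpha\,d\nu\le1\}$, which contains no nonzero classical stable L\'evy measure. For these $\alpha$, the Marcinkiewicz--Zygmund law shows that $n^{-1/\alpha}S_n\to0$ for every classical i.i.d.\ sequence with distribution in $\cP$.

The generators of Peng's maximal and $G$-normal laws vanish at $\chi$. By the uniqueness in Theorem~\ref{limits}, our limit is not maximal when $\alpha=1$, and it is not $G$-normal when $\alpha=2$.
\end{example}

\begin{example}\label{exnone}
Let $\alpha\in(1,2)$. Let $g:\R\to[0,1]^3$ run periodically, at unit speed, around the hexagon with successive vertices
\[
(1,0,0),\ (1,1,0),\ (0,1,0),\ (0,1,1),\ (0,0,1),\ (1,0,1).
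\]
At every time, one coordinate of $g$ is $0$ and another is $1$. Let $\cP=\{P_1,P_2,P_3\}$, where $P_i$ has mean zero and, for large $x$,
\[
P_i((-\infty,-x))=\frac1{\alpha x^\alpha},\qquad P_i((x,\infty))=\frac{1+g_i(\log\log x)}{\alpha x^\alpha}.
\]
Such measures exist because these functions are eventually decreasing and the remaining mass can be placed to adjust the mean. Corollary~\ref{cdf} applies with $K=\{1\}\times[1,2]$. Thus $Y$ is in the domain of normal attraction of one of the laws of \cite{BM}.

On the other hand, every element of $\cP(Y)$ is a mixture $\sum_iw_iP_i$. Its tails are of order $x^{-\alpha}$, and their ratio is $1+w\cdot g(\log\log x)$. Convergence of this ratio would force $w\cdot g$ to be constant, and hence $w=0$. So the classical tail balance condition fails, and no element of $\cP(Y)$ is attracted to a nondegenerate stable law under any normalization.
\end{example}

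\begin{example}\label{excdf}
Let $\alpha\in(0,2)\setminus\{1\}$ and $0<\underline k<\overline k\le\alpha/2$. For a measurable function $k:(1,\infty)\to[\underline k,\overline k]$, let $P_k$ have density $k(|z|)|z|^{-1-\alpha}$ on $\{|z|>1\}$ and its remaining mass at $0$. Let $Y$ correspond to the family of all $P_k$, and $Y'$ to the subfamily with $k$ constant. The two families have the same upper and lower distribution functions.

For $f\in\cT_\alpha$, put $g(z)=(f(z)+f(-z))z^{-1-\alpha}$. For large $n$,
\[
n\,\E[f(B_nY)]=\int_0^\infty(\overline k\,g^+-\underline k\,g^-)\,dz,\qquad
n\,\E[f(B_nY')]=\max_{k\in[\underline k,\overline k]}k\int_0^\infty g\,dz .
\]
Both normalized sums converge by Theorem~\ref{main}. If $g\not\equiv0$ has integral zero, the first expression is positive and the second vanishes. The limits are therefore different, by Theorem~\ref{limits}.
\end{example}

\begin{example}
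The universal limit theorem of \cite{HJLP} normalizes different coordinates by different powers of $n$. Our method gives a necessary and sufficient condition in that situation too. Let $\Gamma$ be any real $d\times d$ matrix, and let $Y$ be tight. Then $n^{-\Gamma}S_n$ has a tight limit if and only if $n(\E[f(n^{-\Gamma}Y)]-f(0))$ converges pointwise on $C_b^\infty$ to a L\'evy functional.

Sufficiency is Proposition~\ref{array}(ii). For necessity, suppose that $n^{-\Gamma}S_n\tod X$ and let $m=\lfloor nt\rfloor$. By Lemma~\ref{basic}(iii), $n^{-\Gamma}S_m=(m/n)^\Gamma m^{-\Gamma}S_m\tod t^\Gamma X$. So Proposition~\ref{array}(iv) applies.
\end{example}

\appendix

\section{Background on L\'evy functionals}\label{appA}

Nonlinear L\'evy processes have been constructed from sets of triplets by probabilistic methods in \cite{NN} and by semigroup methods in \cite{DKN}. In the opposite direction, K\"uhn \cite{Kuhn} extended the Courr\`ege--von Waldenfels theorem to sublinear operators. Lemma~\ref{LK} is the form of her result that we need. We begin with bounds and compactness.

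A L\'evy functional satisfies $G(f+c)=G(f)$ for constants $c$, and $G(f)\le G(g)$ whenever $f\le g$ and $f(0)=g(0)$. Also, $|G(f)-G(g)|\le\max_\pm G(\pm(f-g))$. Call a family of L\'evy functionals \emph{controlled} if $G(q)$ and $G(\pm h_i)$, $1\le i\le d$, are bounded above over the family, and $G(\chi_R)\to0$ uniformly over the family.

\begin{lem}\label{control}
For a controlled family, there is $M$ such that every member satisfies
\begin{equation}\label{M}
|G(f)|\le M\|f\|_2 .
\end{equation}
Moreover, uniformly over the family,
\begin{equation}\label{shiftedtail}
\sup_x|G(\chi_R(x+\cdot))|\to0\qquad\text{as }R\to\infty .
\end{equation}
A controlled sequence has a subsequence converging to a L\'evy functional uniformly on $\{\|f\|_3\le1\}$. A sequence of L\'evy functionals converging pointwise to a L\'evy functional is controlled, and hence converges uniformly on that set.
\end{lem}

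\begin{proof}
Taylor's formula gives $\pm(f-f(0))\le\pm Df(0)\cdot h+C\|f\|_2\,q$, with equality at $0$. This proves \eqref{M}. Writing $f=f(1-\chi_r)+f\chi_r$, we obtain, for $r\ge1$,
\begin{equation}\label{local}
|G(f)|\le CM\|f\|_{C^2(\{|z|\le2r\})}+\|f\|_0\,G(\chi_r).
\end{equation}
For $f=\chi_R(x+\cdot)-\chi_R(x)$ and $R\ge1$, the right side is at most $CMr/R+G(\chi_r)$. This proves \eqref{shiftedtail}.

By the Arzel\`a--Ascoli theorem, $\{\|f\|_3\le1\}$ is totally bounded in $C^2$ of every ball. A diagonal argument and \eqref{local} give a uniformly convergent subsequence, whose limit is clearly a L\'evy functional. For the last assertion, use the monotonicity of $G(\chi_R)$ in $R$, as in Lemma~\ref{basic}(iii).
\end{proof}

For a classical L\'evy triplet $\theta=(b,Q,\nu)$, put
\[
L_\theta f=b\cdot Df(0)+\tfrac12\operatorname{tr}(QD^2f(0))+\int\bigl(f(z)-f(0)-Df(0)\cdot h(z)\bigr)\,\nu(dz).
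\]

\begin{lem}\label{LK}
Every L\'evy functional satisfies $G(f)=\max_{\theta\in\Theta}L_\theta f$, where $\Theta=\{\theta:L_\theta\le G\}$.
\end{lem}

\begin{proof}
By the Hahn--Banach theorem, it suffices to show that a linear functional $\ell\le G$ on $C_b^\infty$ is some $L_\theta$. Such an $\ell$ vanishes on constants, is nonnegative on functions $f\ge0$ with $f(0)=0$, and satisfies $\ell(\chi_R)\to0$. On $C_c^\infty(\R^d\setminus\{0\})$, it is given by a Radon measure $\nu$ with $\nu q\le\ell(q)$.

If $f=O(|z|^3)$ at $0$, then $|f-f\chi_\varepsilon(1-\chi_{1/\varepsilon})|\le C(\varepsilon q+\chi_{1/\varepsilon})$, so $\ell(f)=\nu f$. For general $f$, the difference between $\ell(f)$ and the integral term of $L_\theta f$ is therefore a linear function of $Df(0)$ and $D^2f(0)$. This defines $b$ and a symmetric matrix $Q$. Testing with $(\xi\cdot z)^2(1-\chi_\varepsilon(z))$ and letting $\varepsilon\downarrow0$ shows that $Q\ge0$.
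\end{proof}

Give the triplets the topology of pointwise convergence of $L_\theta$ on $C_b^\infty$. Then $\Theta$ is convex, and it is compact by Tychonoff's theorem. Conversely, the envelope of a nonempty compact set of triplets is a L\'evy functional, by Dini's theorem.

\section{Proof of Proposition~\ref{array}}\label{appB}

For a tight $Z$ and a time step $\tau\in(0,1]$, write
\[
Tf(x)=\E[f(x+Z)],\qquad G(f)=\frac{Tf(0)-f(0)}\tau,\qquad\cA f(x)=G(f(x+\cdot)).
\]
Then $G$ is a L\'evy functional, $Tf=f+\tau\cA f$, and $T^jf(0)=\E[f(Z^{*j})]$. The operator $T$ is monotone, commutes with translations and with the addition of constants, and is a contraction for $\|\cdot\|_0$. If $G$ satisfies \eqref{M}, it follows that
\begin{equation}\label{time}
\|T^if-T^jf\|_0\le\tau|i-j|\,\|\cA f\|_0\le M\tau|i-j|\,\|f\|_2 .
\end{equation}
In the next two lemmas, constants depend only on $M$ and $d$. The first uses Krylov's method of mollifying the solution of a convex scheme; see \cite{BJ,BJKL,Krylov}.

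\begin{lem}\label{compare}
Let $(Z,\tau)$ and $(Z',\tau')$ be two such pairs, both satisfying \eqref{M}. Suppose that
\[
\Delta:=\tau+\tau'+\sup_{\|f\|_3\le1}|G(f)-G'(f)|\le1 .
\]
Then for $t\ge0$ and $f\in C_b^\infty$ with $\|f\|_2\le1$,
\[
\|T^{\lfloor t/\tau\rfloor}f-(T')^{\lfloor t/\tau'\rfloor}f\|_0\le C(1+t)\Delta^{1/4}.
\]
\end{lem}

\begin{proof}
Let $\varepsilon=\Delta^{1/4}$ and $w(t,\cdot)=(T')^{\lfloor t/\tau'\rfloor}f$. Then $T'w(t)=w(t+\tau')$, and by \eqref{time},
\[
|w(t,x)-w(s,y)|\le M(|t-s|+\tau')+|x-y| .
\]
Let $\rho$ be a smooth probability density with compact support in $(0,1)\times\{|y|<1\}$, and put
\[
v(t,x)=\iint w(t+\varepsilon s,x+\varepsilon y)\,\rho(s,y)\,ds\,dy .
\]
Then $|v-w|\le C\varepsilon$. Since $|w|\le1$, all derivatives of $v$ of order at most $3$ are bounded by $C\varepsilon^{-3}$. Lemma~\ref{basic}(i) and Fubini's theorem give $T'v(t)\le v(t+\tau')$. Hence
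\[
\cA v(t)\le\cA'v(t)+C\Delta\varepsilon^{-3}\le\frac{v(t+\tau')-v(t)}{\tau'}+C\varepsilon\le\frac{v(t+\tau)-v(t)}\tau+C\varepsilon .
\]
That is, $Tv(t)\le v(t+\tau)+C\tau\varepsilon$. Iterating $j=\lfloor t/\tau\rfloor$ times, we get
\[
T^jf\le T^jv(0)+C\varepsilon\le v(j\tau)+C(1+t)\varepsilon\le w(t)+C(1+t)\varepsilon .
\]
Exchanging the two pairs gives the opposite inequality.
\end{proof}

\begin{lem}\label{shortlem}
If $G$ satisfies \eqref{M}, $\|f\|_3\le1$ and $0<t=j\tau\le1$, then $\|T^jf-f-t\cA f\|_0\le Ct^{3/2}$.
\end{lem}

\begin{proof}
The function $\cA f$ is bounded by $M$ and is $M$-Lipschitz. Mollifying it at scale $\sqrt t$ gives $g\in C_b^\infty$ with $\|g-\cA f\|_0\le C\sqrt t$ and $\|g\|_2\le C/\sqrt t$. Put $f_i=f+i\tau g$. For $i<j$,
\[
\|Tf_i-f_{i+1}\|_0=\tau\|\cA f_i-g\|_0\le\tau\bigl(Mt\|g\|_2+\|\cA f-g\|_0\bigr)\le C\tau\sqrt t .
\]
Since $T$ is a contraction, $\|T^jf-f-tg\|_0\le Ct^{3/2}$, and the claim follows.
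\end{proof}

\begin{proof}[Proof of Proposition~\ref{array}]
\emph{Parts (i) and (ii).} We first show that every L\'evy functional $G$ has an approximating sequence as in (ii). Let $\Theta$ be as in Lemma~\ref{LK}. Let $P_\theta^t$ be the distribution at time $t$ of the classical L\'evy process with triplet $\theta$, and put $\cA_\theta f(x)=L_\theta(f(x+\cdot))$. Dynkin's formula states that
\[
P_\theta^tf-f(0)=\int_0^tP_\theta^s(\cA_\theta f)\,ds\qquad(f\in C_b^\infty).
\]
Let $Z_n$ have law $\psi\mapsto\sup_{\theta\in\Theta}P_\theta^{1/n}\psi$, and let $j_n=n$. By Dynkin's formula and \eqref{shiftedtail}, $Z_n$ is tight. Applying the formula twice and using $|L_\theta f|\le M\|f\|_2$, we get $|G_n(f)-G(f)|\le C\|f\|_4/n$.

Now take any $(Z_n,j_n)$ with $G_n\to G$, and let $T_n$ be the corresponding operators, with $\tau=1/j_n$. By Lemmas~\ref{control} and~\ref{compare}, $T_n^{\lfloor j_nt\rfloor}f$ converges uniformly for each $f\in C_b^\infty$. The limit $U_tf$ does not depend on the approximating sequence, again by Lemma~\ref{compare}. By \eqref{time}, contractivity, and the density of $C_b^\infty$ in $\Lip$ for $\|\cdot\|_0$, the operators $U_t$ extend to $\Lip$, and
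\[
T_n^{m_n}\psi\to U_t\psi\quad\text{uniformly, whenever }\psi\in\Lip\text{ and }m_n/j_n\to t .
\]
It follows that $U_t$ preserves $\Lip$, commutes with translations, and satisfies $U_sU_t=U_{s+t}$.

Let $X_t^G$ have law $\psi\mapsto U_t\psi(0)$. These laws are continuous in $t$ by \eqref{time}. They are tight by the first inequality in \eqref{time} and by \eqref{shiftedtail}. Thus they form a convolution semigroup, and (ii) holds. Passing to the limit in Lemma~\ref{shortlem} gives \eqref{short}.

If $(X_t)$ is any convolution semigroup with generator $G$, apply (ii) with $Z_n=X_{1/n}$ and $j_n=n$. This gives $X_{\lfloor nt\rfloor/n}\tod X_t^G$, and so $X_t\sim X_t^G$ by continuity.

\emph{Part (iii).} By Lemma~\ref{control}, it suffices to show that $(G_n)$ is controlled. We apply the classical truncation inequalities to the dominated measures. By Lemma~\ref{basic}, the measures $P^{*j_n}$, with $n\ge1$ and $P\in\cP(Z_n)$, form a tight family. Writing $\hat P$ for the characteristic function of $P$, we therefore have
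\[
\omega(r):=\sup_{n}\ \sup_{P\in\cP(Z_n)}\ \sup_{|\xi|\le r}|\hat P(\xi)^{j_n}-1|\to0\qquad\text{as }r\downarrow0 .
\]
Choose $r_0\in(0,1]$ with $\omega(r_0)\le1/2$. On $\{|\xi|\le r_0\}$ we have $\hat P=\exp(j_n^{-1}\operatorname{Log}(\hat P^{j_n}))$, with the principal logarithm. Indeed, the ratio of the two sides is continuous, takes values in the $j_n$th roots of unity, and equals $1$ at the origin. Hence
\begin{equation}\label{fourier}
j_n|\hat P(\xi)-1|\le4\omega(|\xi|)\qquad(|\xi|\le r_0).
\end{equation}
The average of $1-\cos(\xi\cdot z)$ over $\{|\xi|\le r\}$ is at least $c_d(|rz|^2\wedge1)$, with $c_d>0$. Taking real parts in \eqref{fourier} thus gives
\[
j_nP[|rz|^2\wedge1]\le C\omega(r)\qquad(r\le r_0).
\]
The choice $r=r_0$ bounds $G_n(q)$. The choice $r=1/R$ gives $G_n(\chi_R)\le C\omega(1/R)$ for $R\ge1/r_0$. Taking imaginary parts gives $j_n|P[\sin(r_0z_i)]|\le2$. Since $|\sin(r_0z_i)-r_0h_i(z)|\le Cq(z)$, this bounds $G_n(\pm h_i)$. So $(G_n)$ is controlled.

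\emph{Part (iv).} By (iii), it suffices to show that two subsequential limits $G$ and $G'$ agree. By (ii), $X_t^G\sim X_t^{G'}$ for all $t\in(0,1]$, and so $G=G'$ by \eqref{short}.
\end{proof}

\end{document}
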